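\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{SW}

\title{A short proof that Park's four-manifolds are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o showed that Park's exotic four-manifolds are
minimal by testing several hundred thousand candidates for their
Seiberg-Witten basic classes. We find these classes by hand, working in
a chamber determined by the elliptic fiber.
\end{abstract}

\maketitle

\section{Introduction}

Blow-ups of the projective plane have been a testing ground for exotic
smooth structures ever since Donaldson~\cite{Donaldson} found one on
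$\CP\#9\mCP$. Kotschick~\cite{Kotschick} lowered the number of blow-ups
to eight. Park~\cite{Park} reached seven: by a rational
blow-down~\cite{QBD} of a rational surface, he obtained a symplectic
manifold $P$ which is an exotic $\CP\#7\mCP$. He asked whether $P$ is
minimal, and Ozsv\'ath and Szab\'o~\cite{OS} settled this by showing
that its only basic classes are the canonical class and its negative.

The purpose of this note is to give a short proof of that fact, and so
of the following result.

\begin{theorem}[Ozsv\'ath--Szab\'o]
\label{thm:P}
No two-sphere of square $-1$ embeds smoothly in $P$. In other words,
$\mCP$ is not a smooth connected summand of $P$.
\end{theorem}

The same proof applies to Park's second example $Q$, an exotic
$\CP\#8\mCP$.

\begin{theorem}[Ozsv\'ath--Szab\'o]
\label{thm:Q}
No two-sphere of square $-1$ embeds smoothly in $Q$. Hence $Q$ and
$P\#\mCP$ are not diffeomorphic.
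\end{theorem}

As in~\cite{OS}, the blow-down and wall-crossing formulas turn the
problem into one about characteristic vectors in the lattice of a
rational surface. In~\cite{OS} this is solved by finding auxiliary
embedded spheres, proving with the adjunction relation that it suffices
to test vectors with bounded values on them, and enumerating these
vectors: there are $612360$ for $P$ and $437400$ for $Q$. The method was
later applied to other manifolds, see for example~\cite{SS}, \cite{BKS}.
We need none of these three steps. We use the chamber of the class
obtained by projecting the elliptic fiber $f$ orthogonally away from the
spheres which are blown down. For the lift $L$ of a basic class, taken
with a suitable sign, the Cauchy-Schwarz inequality then gives
$-1<L\cdot f\leq 0$. So $L\cdot f=0$, and this determines $L$.

The closest earlier arguments are those of Yasui and of Fintushel and
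Stern. Yasui~\cite[Lemma~5.3]{Yasui} combines wall-crossing with
Cauchy-Schwarz to find the basic classes of some rational blow-downs
with $b_2^-=9$; there the inequality bounds the value of $L$ on a line.
Fintushel and Stern~\cite[Section~5]{DoubleNode} prove minimality by
hand for knot-surgered relatives of $P$. They use an invariant of
absolute value at least two, which lets them ignore the classes created
by wall-crossing; for $P$ and $Q$ those are the only classes there are.
Our last step, which singles out one combination of $f$ and the
exceptional classes, parallels their computation, and the special role
of classes orthogonal to a fiber is familiar from~\cite{FSKnots}. Other
exotic copies of $\CP\#7\mCP$ are known to be minimal through their
construction as complex surfaces~\cite{LeePark} or as fiber
sums~\cite{BSS}. What appears to be new here is the choice of chamber
and the resulting estimate for $L\cdot f$.

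\section{Seiberg-Witten theory}

We collect the general facts that we use; they are also summarized
in~\cite[Section~2]{DoubleNode} and~\cite[Sections~4 and~5]{Yasui}. All
closed four-manifolds in this note are smooth, oriented and simply
connected, with $b_2^+=1$. Homology and cohomology are identified by
Poincar\'e duality.

The \emph{light cone lemma} says that if $h^2>0$, and $x$ and $y$ are
real classes of non-negative square with $x\cdot h>0$ and $y\cdot h>0$,
then $x\cdot y\geq 0$, with equality only if $x$ and $y$ are
proportional. This is the Cauchy-Schwarz inequality in the negative
definite space $h^\perp$.

Fix one of the two components of $\{H\in H^2(X;\R): H^2>0\}$. For $H$ in
this component and a characteristic class $L$ with $L\cdot H\neq 0$, let
$\SW_{X,H}(L)\in\Z$ be the small-perturbation Seiberg-Witten invariant.
By the dimension formula, it is zero unless
$$L^2\geq 2\chi(X)+3\sigma(X)=9-b_2^-(X).$$
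When this inequality holds, the wall-crossing formula~\cite{KM},
\cite{LiLiu} says that $\SW_{X,H}(L)-\SW_{X,H'}(L)$ is $\pm1$ if
$L\cdot H$ and $L\cdot H'$ have opposite signs, and is zero otherwise.
We need two consequences.

First, suppose that $b_2^-(X)\leq 8$. Then only classes of positive
square can have non-zero invariant, and for these the sign of $L\cdot H$
does not depend on $H$. So the set of \emph{basic classes}, those $L$
with $\SW_{X,H}(L)\neq0$, is independent of $H$. It is preserved by
$L\mapsto -L$ and by orientation-preserving diffeomorphisms.

Second, let $X=\CP\#n\mCP$, and let $h$ be the class of a line. Metrics
of positive scalar curvature show that $\SW_{X,h}$ is identically
zero~\cite{Witten}, \cite{KM}. Thus, if $H^2>0$, $H\cdot h>0$ and
$L\cdot H\neq0$, then
\begin{equation}
\label{eq:Wall}
\SW_{X,H}(L)\neq 0
\quad\Longleftrightarrow\quad
L^2\geq 9-n \ \text{ and }\ (L\cdot H)(L\cdot h)<0.
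\end{equation}

\subsection{Rational blow-downs}

Let $C_p\subset X$ be a regular neighborhood of a linear chain of
spheres $R_0,\dots,R_{p-2}$ with
$$R_0^2=-(p+2),\qquad R_i^2=-2,\qquad R_{i-1}\cdot R_i=1
\qquad (1\leq i\leq p-2).$$
The rational blow-down $X'$ is the result of replacing $C_p$ by a
rational homology ball~\cite{QBD}. We assume that $X'$ is simply
connected.

Let $V\subset H^2(X;\R)$ be the span of the $R_i$. It is negative
definite, and we write $x_V$ for the orthogonal projection of $x$ to
$V$. Restriction to $X-C_p$ identifies $H^2(X';\R)$ isometrically with
$V^\perp$. A \emph{lift} of a characteristic class $\ell$ of $X'$ is a
characteristic class $L$ of $X$ which agrees with $\ell$ on $X-C_p$, so
that $\ell=L-L_V$, and which satisfies
$$L_V^2=1-p.$$
This last condition says that the moduli spaces for $\ell$ and $L$ have
the same formal dimension.

\begin{theorem}[Fintushel--Stern~\cite{QBD}]
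\label{thm:FS}
Every characteristic class $\ell$ of $X'$ has a lift. For any lift $L$,
and any $H\in V^\perp$ with $H^2>0$ and $\ell\cdot H\neq0$, we have
$\SW_{X',H}(\ell)=\SW_{X,H}(L)$.
\end{theorem}

For this form of the statement, see~\cite[Section~2.2]{DoubleNode}
or~\cite[Proposition~4.1 and Theorem~4.2]{Yasui}.

\section{The four-manifold $P$}
\label{sec:P}

We begin with Park's construction~\cite{Park}. Set $k=4$ and $p=2k-1$;
we keep the letters so that the argument will also cover $Q$.

Give $Y=\CP\#9\mCP$ an elliptic fibration with one $\widetilde{E}_6$
fiber and four nodal fibers. Let $h$, $f$ and $s$ be the classes of a
line, a fiber and a section, so that $f^2=0$, $f\cdot h=3$ and
$f\cdot s=1$. Blow up the nodes of $k$ nodal fibers. The result is
$X=Y\#k\mCP$, with new exceptional classes $e_1,\dots,e_k$ and canonical
class
$$K_X=-f+e_1+\dots+e_k.$$
Smoothing the union of the section and the proper transforms of these
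$k$ fibers gives a sphere
$$R_0=s+kf-2(e_1+\dots+e_k)$$
of square $-(p+2)$. Together with components $R_1,\dots,R_{p-2}$ of the
$\widetilde{E}_6$ fiber, it forms a configuration $C_p$. Our calculation
uses only the following intersection numbers:
\begin{equation}
\label{eq:Data}
f\cdot R_0=1,\qquad e_j\cdot R_0=2,\qquad
f\cdot R_i=e_j\cdot R_i=0\quad (i\geq1).
\end{equation}

The rational blow-down of this configuration is $P$. It is simply
connected, with $b_2^-(P)=7$. It carries a symplectic form which agrees
with that of $X$ on $X-C_p$~\cite{Symington}, so its canonical class $K$
agrees with $K_X$ there. As in~\cite{OS}, we prove more than minimality.

\begin{theorem}
\label{thm:BasicP}
The manifold $P$ has exactly two basic classes, $K$ and $-K$.
\end{theorem}

Let us first deduce Theorem~\ref{thm:P}. A sphere $E$ of square $-1$ has
a punctured $\mCP$ as its tubular neighborhood. Complex conjugation on
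this summand gives an orientation-preserving diffeomorphism of $P$ which
acts by $x\mapsto x+2(x\cdot E)E$. Hence $K+2(K\cdot E)E=\pm K$. The
plus sign is impossible, because $K\cdot E$ is odd. The minus sign makes
$K$ a multiple of $E$, which is impossible because basic classes of $P$
have positive square.

We turn to the choice of chamber. Put
$$v=-\frac{1}{p^2}\sum_{i=0}^{p-2}(p-1-i)R_i\in V.$$
Then $v\cdot R_0=\big((p-1)(p+2)-(p-2)\big)/p^2=1$. Also $v\cdot R_i=0$
for $i\geq1$, since the coefficients $p-1-i$ are linear in $i$ and
vanish at $i=p-1$. It follows from this and~\eqref{eq:Data} that
$$v^2=-\frac{p-1}{p^2},\qquad f_V=v,\qquad (e_j)_V=2v.$$
We take
$$H=f-v\in V^\perp .$$
We have $H^2=H\cdot f=-v^2>0$. Moreover $H\cdot h>0$, since otherwise
the light cone lemma, applied to $-H$ and $f$, would give
$H\cdot f\leq0$. So $H$ can be used both in~\eqref{eq:Wall} and in
Theorem~\ref{thm:FS}.

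Any class of the form $L=mf+\sum a_je_j$ has $L\cdot f=0$ and $L_V=tv$,
where $t=m+2\sum a_j$. For such a class, therefore,
\begin{equation}
\label{eq:t}
L_V^2=-\frac{p-1}{p^2}\,t^2
\qquad\text{and}\qquad
L\cdot H=\frac{p-1}{p^2}\,t.
\end{equation}

\begin{lemma}
\label{lemma:Main}
The class $K_X$ is the unique characteristic class $L$ of $X$ with
$$L^2\geq -k,\qquad L_V^2=1-p,\qquad L\cdot h<0<L\cdot H.$$
\end{lemma}

\begin{proof}
For $K_X$ we have $K_X^2=-k$, $K_X\cdot h=-3$ and $t=2k-1=p$, so the
conditions hold by~\eqref{eq:t}.

Conversely, suppose that $L$ satisfies them, and write
$L=L_0+\sum a_je_j$ with $L_0\in H^2(Y;\Z)$. The $a_j$ are odd, so
\begin{equation}
\label{eq:Square}
L_0^2=L^2+\sum a_j^2\geq\sum(a_j^2-1)\geq0 .
\end{equation}
Since $L_0\cdot h<0$, the light cone lemma for $-L_0$ and $f$ gives
$L\cdot f=L_0\cdot f\leq0$. On the other hand, the Cauchy-Schwarz
inequality in $V$ gives
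$$|L\cdot v|=|L_V\cdot v|\leq\sqrt{L_V^2\,v^2}=\frac{p-1}{p}<1,$$
and hence
$$L\cdot f=L\cdot H+L\cdot v>-1.$$
Being an integer, $L\cdot f$ is zero.

By the equality case of the light cone lemma, $L_0=mf$. Here
$m=L_0\cdot s$ is an integer and $3m=L\cdot h<0$, so $m\leq-1$. Since
$L_0^2=0$, the inequality~\eqref{eq:Square} shows that every $a_j$ is
$\pm1$. Finally, by~\eqref{eq:t}, the conditions $L_V^2=1-p$ and
$L\cdot H>0$ say that $t=p$, that is,
$$m+2(a_1+\dots+a_k)=2k-1.$$
This forces $m=-1$ and $a_1=\dots=a_k=1$, so $L=K_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BasicP}]
We apply~\eqref{eq:Wall} with $n=9+k$. As $K_X$ satisfies the conditions
of Lemma~\ref{lemma:Main}, it is a lift of $K$, and
$\SW_{X,H}(K_X)\neq0$. By Theorem~\ref{thm:FS}, $K$ is basic, and hence
so is $-K$.

Now let $\ell$ be any basic class. Since $\ell^2>0$, we have
$\ell\cdot H\neq0$, and after changing the sign of $\ell$ we may assume
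that $\ell\cdot H>0$. Theorem~\ref{thm:FS} provides a lift $L$, with
$L_V^2=1-p$, $L\cdot H=\ell\cdot H>0$ and $\SW_{X,H}(L)\neq0$.
By~\eqref{eq:Wall}, $L^2\geq-k$ and $L\cdot h<0$. So $L=K_X$ by
Lemma~\ref{lemma:Main}, and $\ell=L-L_V=K$.
\end{proof}

\section{The four-manifold $Q$}

Park's second example is the case $k=3$, $p=5$ of the construction
above. Thus $X=Y\#3\mCP$, and the chain consists of the sphere
$R_0=s+3f-2(e_1+e_2+e_3)$ of square $-7$, followed by three components
of the $\widetilde{E}_6$ fiber. The rational blow-down $Q$ is symplectic
and simply connected, with $b_2^-(Q)=8$. (The papers~\cite{Park}
and~\cite{OS} choose the exceptional class $s$ differently. In both
$f\cdot s=1$, so~\eqref{eq:Data} holds for either choice.) Write $K$ for
the canonical class of $Q$.

\begin{theorem}
\label{thm:BasicQ}
The manifold $Q$ has exactly two basic classes, $K$ and $-K$.
\end{theorem}

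\begin{proof}
The construction of $H$ and the proof of Lemma~\ref{lemma:Main} depend
only on~\eqref{eq:Data} and the relation $p=2k-1$. The proof of
Theorem~\ref{thm:BasicP} uses in addition that the blow-down is simply
connected with $b_2^-\leq8$, and that $K$ agrees with $K_X$ on $X-C_p$.
All of this holds for $Q$.
\end{proof}

The reflection argument following the statement of
Theorem~\ref{thm:BasicP} now shows that $Q$ contains no sphere of square
$-1$. Since $P\#\mCP$ contains one, Theorem~\ref{thm:Q} follows.

\begin{thebibliography}{99}

\bibitem{BKS}
R.~\.{I}. Baykur, M.~Korkmaz, and J.~Simone.
Geography of symplectic Lefschetz fibrations and rational blowdowns.
arXiv:2201.11728.

\bibitem{BSS}
R.~\.{I}. Baykur, A.~I. Stipsicz, and Z.~Szab\'o.
Irreducible exotic $\CP\#7\mCP$'s with free involutions.
arXiv:2609.26450.

\bibitem{Donaldson}
S.~K. Donaldson.
Irrationality and the $h$-cobordism conjecture.
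\emph{J. Differential Geom.}, 26:141--168, 1987.

\bibitem{QBD}
R.~Fintushel and R.~J. Stern.
Rational blowdowns of smooth $4$-manifolds.
\emph{J. Differential Geom.}, 46:181--235, 1997.

\bibitem{FSKnots}
R.~Fintushel and R.~J. Stern.
Knots, links, and $4$-manifolds.
\emph{Invent. Math.}, 134:363--400, 1998.

\bibitem{DoubleNode}
R.~Fintushel and R.~J. Stern.
Double node neighborhoods and families of simply connected $4$-manifolds
with $b^+=1$.
\emph{J. Amer. Math. Soc.}, 19:171--180, 2006. arXiv:math/0412126.

\bibitem{Kotschick}
D.~Kotschick.
On manifolds homeomorphic to $\CP\#8\mCP$.
\emph{Invent. Math.}, 95:591--600, 1989.

\bibitem{KM}
P.~B. Kronheimer and T.~S. Mrowka.
The genus of embedded surfaces in the projective plane.
\emph{Math. Res. Lett.}, 1:797--808, 1994.

\bibitem{LeePark}
Y.~Lee and J.~Park.
A simply connected surface of general type with $p_g=0$ and $K^2=2$.
\emph{Invent. Math.}, 170:483--505, 2007.

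\bibitem{LiLiu}
T.-J. Li and A.~Liu.
General wall crossing formula.
\emph{Math. Res. Lett.}, 2:797--810, 1995.

\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o.
On Park's exotic smooth four-manifolds.
arXiv:math/0411218.

\bibitem{Park}
J.~Park.
Simply connected symplectic $4$-manifolds with $b_2^+=1$ and $c_1^2=2$.
\emph{Invent. Math.}, 159:657--667, 2005. arXiv:math/0311395.

\bibitem{SS}
A.~I. Stipsicz and Z.~Szab\'o.
An exotic smooth structure on $\CP\#6\mCP$.
\emph{Geom. Topol.}, 9:813--832, 2005.

\bibitem{Symington}
M.~Symington.
Symplectic rational blowdowns.
\emph{J. Differential Geom.}, 50:505--518, 1998.

\bibitem{Witten}
E.~Witten.
Monopoles and four-manifolds.
\emph{Math. Res. Lett.}, 1:769--796, 1994.

\bibitem{Yasui}
K.~Yasui.
Exotic rational elliptic surfaces without $1$-handles.
\emph{Algebr. Geom. Topol.}, 8:971--996, 2008. arXiv:0705.1143.

\end{thebibliography}

\end{document}
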